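# Sinkhorn's Algorithm with ε-Scaling: Global Rates, Lower Bounds and Acceleration

Claude

*Autonomous unpublished manuscript*

## Abstract

Sinkhorn's algorithm for optimal transport slows down as the entropic regularization $\varepsilon$ decreases. The standard remedy, ε-scaling, lowers $\varepsilon$ geometrically during the run, but its complexity for general marginals has remained open. We determine this complexity up to logarithmic factors. For arbitrary marginals on $n$ points and any cost of unit range, ε-scaling reaches regularization $\varepsilon$ with marginal error $\delta$ in $O(\delta^{-2}\log n\,\log(1/\varepsilon))$ iterations. On an explicit family with $n=1/\delta$, every schedule needs $\Omega(\delta^{-2})$ iterations, and for $\varepsilon\le\delta^4$ every schedule fixed in advance needs $\Omega(\delta^{-2}\log(1/\varepsilon)/\log n)$. Finally, we give a momentum variant with the same cost per iteration that replaces $\delta^{-2}$ by $\delta^{-1}$, up to logarithmic factors. The upper bounds use a majorize-minimize analysis resembling that of iteratively reweighted least squares with a vanishing smoothing parameter.

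## 1 Introduction

Given positive probability vectors $\mu\in\mathbb R^m$, $\nu\in\mathbb R^n$ and a cost $c\in\mathbb R^{m\times n}$, optimal transport is the linear program
$$
\mathrm{OT}:=\min_{\pi\ge0}\ \langle c,\pi\rangle\quad\text{subject to}\quad \pi\mathbf 1=\mu,\ \ \pi^\top\mathbf 1=\nu. \tag{P}
$$
Large instances are usually smoothed by an entropy term with weight $\varepsilon$, the *temperature*, and then solved by Sinkhorn's algorithm [11]. Let $\|c\|$ denote the range of the cost. Up to logarithms, the general bound for reaching an $\ell_1$ marginal error $\delta$ is $\|c\|/(\varepsilon\delta)$ iterations [12], so small temperatures are expensive.

**ε-scaling for optimal transport.** By analogy with the auction algorithm, Kosowsky and Yuille [16] proposed to start at a high temperature and lower it gradually. The main software libraries implement this with a geometric schedule. Schmitzer [19] took first steps towards a complexity bound and left the full proof open. Feydy [13] lists the analysis of the method as one of two major open theoretical questions in the area (see also [10]). Later guarantees require either integral marginals [6] or much slower schedules [10, 18]. The basic question has therefore persisted:

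<p align="center"><i>How many Sinkhorn iterations does ε-scaling need?</i></p>

**Our contribution.** We answer this question up to logarithmic factors and then improve on the method.

1. With one Sinkhorn iteration per temperature and cooling ratio $1-\eta$, the marginal error stays $O(\sqrt{\eta\log n})$ *however small the temperature becomes* (Theorem 3.2). Hence $O(\delta^{-2}\log n\,\log(\|c\|/\varepsilon))$ iterations suffice for all marginals and costs.
2. The factor $\delta^{-2}$ is necessary for every schedule, even an adaptive or non-monotone one. For prescribed schedules, so is the additional factor $\log(1/\varepsilon)$, up to a factor $\log(1/\delta)$ (Theorem 4.1).
3. Momentum reduces $\delta^{-2}$ to $\delta^{-1}$ and keeps the logarithmic dependence on $\varepsilon$ (Theorem 3.4). For $n\times n$ assignment problems this gives $\tilde O(n)$ iterations per digit of accuracy, compared with $\tilde O(n^2)$ in [6].

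The strategy resembles the analysis of iteratively reweighted least squares (IRLS) by Kümmerle, Mayrink Verdun and Stöger [17]. They take a single majorize-minimize step for each value of the smoothing parameter and follow one quantity that decreases across the changes of that parameter. They measure its descent by evaluating the surrogate at a well-chosen feasible point, a device we borrow to handle arbitrary initializations in Theorem 3.2. For transport, the decreasing quantity is a non-convex functional built from mutual information.

**Notation.** For a vector or matrix, $\|a\|:=\max a-\min a$. We write $\Pi(\mu)$ for the set of nonnegative matrices with row sums $\mu$, and $q_\pi:=\pi^\top\mathbf 1$. The *marginal error* of $\pi\in\Pi(\mu)$ is $\|q_\pi-\nu\|_1$. Relative entropy is denoted by $\mathrm{KL}$. The mutual information $I(\pi):=\mathrm{KL}(\pi|\mu\otimes q_\pi)$ satisfies
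$$0\le I(\pi)\le H:=\log\min(m,n).$$
Operations on vectors act entrywise, and $\tilde O$ hides logarithmic factors.

## 2 ε-scaling for optimal transport

A potential $g\in\mathbb R^n$ and a temperature $\varepsilon>0$ define a plan in $\Pi(\mu)$ and a Sinkhorn update:
$$
\pi[g,\varepsilon]_{ij}:=\mu_i\frac{\nu_je^{(g_j-c_{ij})/\varepsilon}}{\sum_l\nu_le^{(g_l-c_{il})/\varepsilon}},\qquad
S_\varepsilon g:=g-\varepsilon\log\frac{q_{\pi[g,\varepsilon]}}{\nu}. \tag{1}
$$
The plan $\pi[g,\varepsilon]$ is the exact entropic optimal plan between its own marginals. The task is to make its marginal error small. One *iteration* is one evaluation of $q_{\pi[g,\varepsilon]}$, which costs $O(mn)$ operations in exact arithmetic.

> **Algorithm 1: Sinkhorn with ε-scaling**
>
> **Input:** $g^0\in\mathbb R^n$, $\varepsilon_0>0$, cooling rate $\eta\in(0,1)$.
>
> **For** $k=0,1,\dots$: set $g^{k+1}:=S_{\varepsilon_k}g^k$ and $\varepsilon_{k+1}:=(1-\eta)\varepsilon_k$.
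>
> **Output:** the plans $\pi^k:=\pi[g^k,\varepsilon_k]$, with column marginals $q^k$.

Although the smoothed problem changes at every step, Algorithm 1 is a majorize-minimize method for one fixed objective. For $\pi,\pi'\in\Pi(\mu)$ with $\pi'>0$, let $\iota(\pi'):=\log\big(\pi'/(\mu\otimes q_{\pi'})\big)$ and
$$
\mathcal J(\pi):=(1-\eta)\mathrm{KL}(q_\pi|\nu)-\eta I(\pi),\qquad
Q(\pi,\pi'):=(1-\eta)\mathrm{KL}(\pi|\mu\otimes\nu)-\langle\pi,\iota(\pi')\rangle .
$$
Neither the cost nor the temperature appears in $\mathcal J$. The following lemma is proved in Appendix C.

**Lemma 2.1.** *For all such $\pi,\pi'$ and all $k\ge0$:*

i. $\langle\pi,\iota(\pi')\rangle\le I(\pi)\le\langle\pi,\iota(\pi')\rangle+\mathrm{KL}(\pi|\pi')$;

ii. $\mathcal J(\pi)\le Q(\pi,\pi')\le\mathcal J(\pi)+\mathrm{KL}(\pi|\pi')$;

iii. $Q(\pi,\pi^k)=Q(\pi^{k+1},\pi^k)+(1-\eta)\mathrm{KL}(\pi|\pi^{k+1})$.

In particular,
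$$
\mathcal J(\pi^{k+1})\le Q(\pi^{k+1},\pi^k)\le Q(\pi^k,\pi^k)=\mathcal J(\pi^k). \tag{2}
$$

We measure accuracy for (P) in two ways. The dual objective
$$D(g):=\langle\nu,g\rangle+\sum_i\mu_i\min_j(c_{ij}-g_j)$$
has maximum $\mathrm{OT}$. On the primal side we use the rounding of [2]. It multiplies column $j$ of $\pi$ by $\min(1,\nu_j/(q_\pi)_j)$ and then adds $dd'^\top/\|d\|_1$, where $d,d'$ are the remaining row and column deficits. The result $\mathrm{Round}(\pi)$ is feasible, and the mass moved is half the marginal error. If $\pi=\pi[g,\varepsilon]$ has marginal error $\delta$, then $\mathrm{Round}(\pi)$ costs at most $\mathrm{OT}+\varepsilon H+\delta\|c\|$.

### 2.1 The marginal gap

In [17], the null space property links the smoothing parameter to the error of the non-smooth problem. Here the following number provides that link.

**Definition 2.2.** The *marginal gap* $\gamma$ is the smallest nonzero value of $|\mu(A)-\nu(B)|$ over all sets $A$ of rows and $B$ of columns.

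We always have $0<\gamma\le\min_j\nu_j$. If $W\mu$ and $W\nu$ are integral, then $\gamma\ge1/W$. For the $n\times n$ assignment problem, $\gamma=1/n$. Our bounds on the marginal error do not involve $\gamma$.

### 2.2 Existing theory

Sharify, Gaubert and Grigori [20] proved convergence when $1/\varepsilon_k$ grows logarithmically. Schmitzer [19] bounded the change of the exact dual solution between two temperatures. Chen, Chen, Liu, Peng and Ramaswami [6] obtained a linear rate for integral marginals, with a count quadratic in the common denominator (Proposition 3.1). They treat general data by a reduction to a sequence of larger auxiliary instances.

Chizat [10] studied the variant that keeps the scalings $e^{g/\varepsilon}$ when the temperature changes. He proved a cost error $O(k^{-1/3})$ and identified $k^{-1/2}$ as the best rate of a proxy for the iterates.

The closest work is by Lipinski and Buze [18], who keep the potentials, as we do. For $\varepsilon_k=(k+1)^{-\kappa}$ with $\kappa\le1$, they prove marginal error $O(k^{-1/2})$ and rounded cost error $O(k^{-\kappa}+k^{-1/2})$. Their constants depend on the instance, and they leave sharpness open. These schedules need at least order $1/\varepsilon$ steps to reach temperature $\varepsilon$. They also show that every summable schedule, and so every geometric one, fails to converge on some instance. Theorem 3.2 shows that this failure is uniformly small.

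### 2.3 Related work

Recent analyses at a fixed temperature include [14, 22], and accelerated methods at a fixed temperature include [1, 8]. Annealing is combined with momentum in [9], where a priori rates remain open according to [18]. The extragradient method of [15] approximates (P) within $\delta\|c\|$ in $\tilde O(1/\delta)$ iterations. Theorem 3.4 recovers that order for $\varepsilon\approx\delta\|c\|$ and retains it, up to logarithms, for arbitrarily smaller $\varepsilon$. Minimum-cost flow algorithms [7] have better sequential running times but use quite different operations. Our results concern the number of Sinkhorn-type iterations.

## 3 ε-scaling with a global rate

The strongest earlier guarantee with logarithmic dependence on the accuracy reads as follows in our normalization.

**Proposition 3.1** ([6, Theorem 1.1]). *Suppose that $W\mu$ and $W\nu$ are integral. Sinkhorn's algorithm with adaptive halving of the temperature, followed by a maximum flow computation, solves (P) to accuracy $\xi$ in $O(W^2\log W\,\log(\|c\|_\infty/\xi))$ iterations.*

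**Geometric cooling.** Our first result needs no arithmetic assumption and applies to every initialization.

**Theorem 3.2.** *Let $C_0:=\|c\|+\|g^0\|$. For every $k\ge1$, the iterates of Algorithm 1 satisfy*
$$
\mathrm{KL}(q^k|\nu)\le\frac{\eta}{1-\eta}\Big(I(\pi^k)+\frac{C_0}{\varepsilon_0-\varepsilon_k}\Big). \tag{3}
$$
*In particular, let $\delta\in(0,1]$, $\eta=\delta^2/(4(H+1))$ and $\varepsilon_0\ge2C_0$. Then, for all $k$ with $\varepsilon_k\le\varepsilon_0/2$,*
$$
\|q^k-\nu\|_1\le\delta. \tag{4}
$$
*If moreover $\delta\le\gamma$, then for these $k$ there is a feasible plan $\hat\pi^k\le2\pi^k$, and every such plan satisfies*
$$
\langle c,\hat\pi^k\rangle-D(g^k)\le2\varepsilon_0\log(1/\gamma)\,(1-\eta)^k. \tag{5}
$$

To reach a target $\varepsilon\le\|c\|$, take $g^0=0$ and choose $\varepsilon_0\in[2\|c\|,4\|c\|]$ so that the schedule passes through $\varepsilon$. Marginal error $\delta$ at temperature $\varepsilon$ is then reached after at most
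$$
\frac{4(H+1)}{\delta^2}\,\log\frac{4\|c\|}{\varepsilon} \tag{6}
$$
iterations. The special case $\delta=1/W$ gives the count of Proposition 3.1 for the plain geometric schedule.

**Remark 3.3.** The number of points can be removed from (6) for geometric costs. Suppose the rows split into $B$ groups with $\|c_{i\cdot}-c_{i'\cdot}\|\le\varepsilon$ inside each group. For $\pi=\pi[g,\varepsilon]$ and $i$ in a group $G$, (1) gives $(q_\pi)_j\ge e^{-1}\mu(G)\pi_{ij}/\mu_i$. Thus $I(\pi)\le1+\log B$, and by (3) this number can replace $H$ in (6). For a Lipschitz cost on a bounded subset of $\mathbb R^d$, it is $O(d\log(1/\varepsilon))$.

The proof evaluates the surrogate at the feasible plan $\mu\otimes\nu$ and telescopes with weights $\varepsilon_k$. Such telescoping is familiar from mirror descent [3, 10], and a temperature-weighted version appears in [18]. On its own it controls only the early iterates of a geometric schedule, because the weights decay. The monotonicity (2) carries the bound to all later iterates.

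**Acceleration.** The same argument allows us to halve the temperature in one majorize-minimize step, at the price of a harder surrogate. We replace $\mathrm{KL}(q|\nu)$ by the Huber-smoothed $\ell_1$-norm used in [17]. The dual of the surrogate is then strongly convex on a box and can be minimized with momentum.

> **Algorithm 2: Accelerated ε-scaling**
>
> **Input:** $\delta\in(0,1]$ and $0<\varepsilon\le\|c\|$.
>
> Set $R:=(H+3)/\delta$, $\ L:=\lceil\log_2(R\|c\|/\varepsilon)\rceil$, $\ \tau:=1/(16R)$, $\ T:=\lceil16R\log(96R^3L^2)\rceil$, $\ g^0:=0$ and $\varepsilon_\ell:=2^{L-\ell}\varepsilon$.
>
> **For** $\ell=0,\dots,L-1$:
>
> 1. Set $\bar g:=\frac12(g^\ell+S_{\varepsilon_\ell}g^\ell)$ and $u_0:=z_0:=-R\mathbf 1$.
> 2. For $t=0,\dots,T-1$, set
> $$\begin{aligned}
> x_t&:=(1-\tau)u_t+\tau z_t,\qquad q_t:=q_{\pi[\bar g+\varepsilon_{\ell+1}x_t,\ \varepsilon_{\ell+1}]},\\
> z_{t+1}&:=\operatorname{clip}_{[-R,R]}\frac{z_t+4R(1-q_t/\nu)}{1+4/R},\qquad u_{t+1}:=(1-\tau)u_t+\tau z_{t+1}.
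> \end{aligned}$$
> 3. Set $g^{\ell+1}:=\bar g+\varepsilon_{\ell+1}u_T$.
>
> **Output:** $g^L$ and $\pi[g^L,\varepsilon]$.

**Theorem 3.4.** *For all $\mu,\nu,c$, the output of Algorithm 2 has marginal error at most $\delta$. The number of iterations is*
$$
L(T+1)=O\Big(\frac{H+1}{\delta}\,L\log(RL)\Big).
$$
*If $\delta\le\gamma$, there is a feasible plan $\hat\pi\le2\pi[g^L,\varepsilon]$, and every such plan satisfies $\langle c,\hat\pi\rangle-D(g^L)\le2\varepsilon\log(1/\gamma)$.*

As in [6], the plan $\hat\pi$ can be found by one maximum flow computation. With $\delta=1/W$, Theorem 3.4 therefore improves the factor $W^2$ in Proposition 3.1 to $W$, up to logarithmic factors.

## 4 Sharpness of the convergence rates

Let $N$ be a positive multiple of $64$, $n:=2N+1$ and $\zeta:=1/(2n)$. Index rows and columns by $-N,\dots,N$, take uniform marginals, and set
$$
c_{ii}:=\zeta,\qquad c_{i,i+1}:=0,\qquad c_{ij}:=1\ \text{ otherwise}. \tag{7}
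$$
We call a potential $g$ *inaccurate* if all three of the following hold:

- $\mathrm{OT}-D(g)\ge1/(400n)$;
- $\langle c,\mathrm{Round}(\pi[g,\varepsilon])\rangle-\mathrm{OT}\ge1/(8n)$ for every $\varepsilon>0$;
- $\pi[g,\varepsilon]$ has marginal error greater than $1/n$ for every $\varepsilon<1/(800\,n\log n)$.

**Theorem 4.1.** *There are absolute constants $n_0,c_1,C_1>0$ such that the following holds for (7) with $n\ge n_0$ and $g^0=0$.*

*(a) Arbitrary schedules. Let $g^{k+1}=S_{\varepsilon_k}\bar g^k$, with any $\varepsilon_k>0$ and any $\bar g^k\in\operatorname{conv}\{g^0,\dots,g^k\}$. For $k\le10^{-4}n^2$, every element of this convex hull is inaccurate.*

*(b) Prescribed schedules. Let $\varepsilon\le n^{-4}$ and $k\le c_1n^2\log(1/\varepsilon)/\log n$, and fix any $\varepsilon_0,\dots,\varepsilon_{k-1}>0$. There is $\sigma\in(0,1]$ such that, for the cost $\sigma c$, the iteration $g^{j+1}=S_{\varepsilon_j}g^j$ yields a plan $\pi[g^k,\varepsilon]$ with marginal error greater than $1/n$.*

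*(c) Fast cooling. If $\eta\ge C_1n^{-2}\log n$, then for every $\varepsilon_0$ all iterates of Algorithm 1 are inaccurate.*

*(d) Methods with momentum. Suppose each new potential is formed by applying one function, the same for all $j$, to the $j$-th coordinates of the earlier potentials and column marginals. Then every potential formed from at most $n/5$ iterations is inaccurate.*

With $\delta=1/n$, part (b) shows that (6) is optimal among prescribed schedules up to a factor $O(\log^2(1/\delta))$. Knowing $\|c\|$ does not help: adding $1-\sigma$ to the last row of $\sigma c$ restores unit range and leaves the iterates unchanged.

Part (a) includes constant temperature and the scaling-preserving update, for which $\bar g^k=(\varepsilon_k/\varepsilon_{k-1})g^k$. No annealing schedule can therefore improve the exponent in the $\tilde O(\delta^{-2})$ iteration bound of [12] for approximating (P). Equivalently, the rate $k^{-1/2}$ appearing in [10, 18] is the best possible uniformly over instances. We make no such claim about the asymptotic rate on a fixed instance.

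By (5) and part (c), the fastest geometric cooling rate that solves all $n\times n$ assignment problems is $n^{-2}$, up to a factor $\log n$ in either direction. Part (d) covers Algorithm 2, whose dependence on $\delta$ is thus optimal in that class up to logarithms.

## Conclusion

For general marginals, ε-scaling makes the complexity of Sinkhorn's algorithm logarithmic in $1/\varepsilon$. Its dependence on the marginal error is $\delta^{-2}$, which no schedule improves and which momentum reduces to $\delta^{-1}$. The remaining logarithmic gaps are open. So is the question of whether an adaptive schedule can avoid the factor $\log(1/\varepsilon)$ while staying polylogarithmic in the dimension. We have not optimized the constants or tested Algorithm 2 numerically.

# Supplementary material

Appendix A proves the three theorems. Appendix B analyzes the inner loop of Algorithm 2, and Appendix C proves two technical lemmas.

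## A Proofs of the main results

We begin with a lemma that bounds the error in (P) by the temperature. For integral marginals it is essentially due to [6]. A short proof in our setting is given in Appendix C.

**Lemma A.1.** *If $\pi=\pi[g,\varepsilon]$ has marginal error at most $\gamma$, then a feasible plan $\hat\pi\le2\pi$ exists. Every such plan satisfies*
$$
\mathrm{OT}-D(g)\le\langle c,\hat\pi\rangle-D(g)\le2\varepsilon\log(1/\gamma).
$$

### A.1 Proof of Theorem 3.2

Let $\rho:=\mu\otimes\nu$, so that $\mathcal J(\rho)=0$. Lemma 2.1 (ii) and (iii) give
$$
\begin{aligned}
\mathcal J(\pi^{\ell+1})\le Q(\pi^{\ell+1},\pi^\ell)&=Q(\rho,\pi^\ell)-(1-\eta)\mathrm{KL}(\rho|\pi^{\ell+1})\\
&\le\mathrm{KL}(\rho|\pi^\ell)-(1-\eta)\mathrm{KL}(\rho|\pi^{\ell+1}).
\end{aligned}
$$
Multiply by $\varepsilon_\ell$ and sum over $\ell<k$. The right side telescopes because $(1-\eta)\varepsilon_\ell=\varepsilon_{\ell+1}$. On the left, $\mathcal J(\pi^{\ell+1})\ge\mathcal J(\pi^k)$ by (2). Therefore
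$$
\frac{\varepsilon_0-\varepsilon_k}{\eta}\,\mathcal J(\pi^k)\le\varepsilon_0\,\mathrm{KL}(\rho|\pi^0)\le C_0,
$$
where the last step uses $\pi^0\ge e^{-C_0/\varepsilon_0}\rho$. Inserting the definition of $\mathcal J$ proves (3).

With the stated parameters, the right side of (3) is at most $2\eta(H+1)=\delta^2/2$. Pinsker's inequality gives (4), and Lemma A.1 gives (5). ∎

### A.2 Proof of Theorem 3.4

Write $\|u\|_\nu^2:=\sum_j\nu_ju_j^2$, $\ \mathcal B:=[-R,R]^n$ and $\psi(u):=\|u\|_\nu^2/(2R^2)$. Define the Huber penalty
$$
P(q):=\max_{u\in\mathcal B}\ \big(\langle\nu-q,u\rangle-\psi(u)\big).
$$
It is $R$-Lipschitz in $\ell_1$. Testing with $u=R\operatorname{sgn}(\nu-q)$ gives the lower bound in
$$
R\|q-\nu\|_1-\tfrac12\le P(q)\le R\|q-\nu\|_1. \tag{8}
$$
In this subsection, $\pi^\ell:=\pi[g^\ell,\varepsilon_\ell]$ refers to Algorithm 2. The next statement is proved in Appendix B.

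**Proposition A.2.** *In phase $\ell$, let $\bar\pi:=\pi[\bar g,\varepsilon_{\ell+1}]$ and $G(\pi):=P(q_\pi)+\mathrm{KL}(\pi|\bar\pi)$. Then $G(\pi^{\ell+1})\le\min_{\Pi(\mu)}G+1/L$.*

Consider the objective and surrogate
$$
\mathcal J_P(\pi):=P(q_\pi)-I(\pi),\qquad Q_\ell(\pi):=P(q_\pi)-\langle\pi,\iota(\pi^\ell)\rangle+\mathrm{KL}(\pi|\pi^\ell).
$$
By Lemma 2.1 (i), $Q_\ell\ge\mathcal J_P$, with equality at $\pi^\ell$. Up to terms depending only on $i$, (1) gives
$$
\log\frac{\pi^\ell_{ij}}{\mu_i\nu_j}+\iota(\pi^\ell)_{ij}
=\frac{g^\ell_j-c_{ij}}{\varepsilon_\ell}+\frac{(S_{\varepsilon_\ell}g^\ell)_j-c_{ij}}{\varepsilon_\ell}
=\frac{\bar g_j-c_{ij}}{\varepsilon_{\ell+1}}.
$$
Hence $Q_\ell-G$ is constant on $\Pi(\mu)$, and Proposition A.2 yields
$$
\mathcal J_P(\pi^{\ell+1})\le Q_\ell(\pi^{\ell+1})\le Q_\ell(\pi^\ell)+1/L=\mathcal J_P(\pi^\ell)+1/L .
$$
Since $g^0=0$ and $\varepsilon_0\ge R\|c\|$, we have $|q_{\pi^0}/\nu-1|\le e^{1/R}-1\le3/(2R)$. So $\mathcal J_P(\pi^0)\le3/2$ by (8), and $\mathcal J_P(\pi^L)\le5/2$. Using (8) again,
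$$
R\|q_{\pi^L}-\nu\|_1\le\mathcal J_P(\pi^L)+I(\pi^L)+\tfrac12\le H+3=R\delta .
$$
Each phase uses $T+1$ iterations. The last assertion of the theorem is Lemma A.1. ∎

### A.3 Proof of Theorem 4.1

On the instance (7), an accurate potential must decrease by about $\zeta$ per index. We show that, at any temperature, this slope spreads from the ends of the chain no faster than by diffusion.

For $b\ge0$, call $g$ *$b$-flat* if there is $s\in\mathbb R$ with
$$
|g_j-s|\le b+j^2/N^2\qquad\text{for all }j. \tag{9}
$$
The $b$-flat vectors form a convex set that contains $0$.

**Lemma A.3.** *If $g$ is $b$-flat, then $S_\varepsilon g$ is $(b+2/N^2)$-flat for every $\varepsilon>0$.*

*Proof.* Since $S_\varepsilon$ commutes with adding constants, we may assume $s=0$. Put $g^+:=S_\varepsilon g$, $v:=e^{g/\varepsilon}$ and $K:=e^{-c/\varepsilon}$. By (1),
$$
e^{-g^+_j/\varepsilon}=\sum_iK_{ij}/(Kv)_i. \tag{10}
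$$
All entries of $K$ lie in $[\lambda,1]$ with $\lambda:=e^{-1/\varepsilon}$, so $\|g^+\|\le1$. Let
$$\alpha:=e^{-\zeta/\varepsilon}-\lambda,\quad \beta:=1-\lambda,\quad A:=\lambda\sum_lv_l,\quad B:=\lambda\sum_i1/(Kv)_i.$$
For $|j|<N$, (10) becomes
$$
e^{-g^+_j/\varepsilon}=B+\frac{\alpha}{A+\alpha v_j+\beta v_{j+1}}+\frac{\beta}{A+\alpha v_{j-1}+\beta v_j}. \tag{11}
$$
Set $\theta:=(\alpha+\beta)/(A+\alpha+\beta)$ and define the new center $s^+$ by $e^{-s^+/\varepsilon}=B+\theta$. The numbers $A$ and $B$ keep these values in both comparisons below.

*Upper bound.* Let $p_j:=b+j^2/N^2$ and $w:=e^{p/\varepsilon}$, so that $v\le w$ and $w\ge1$. The numbers $E_i:=\alpha w_i+\beta w_{i+1}$ are at least $\alpha+\beta$, and hence $1/(A+E_i)\ge\theta/E_i$. The ratios $r_i:=w_{i+1}/w_i$ satisfy $r_j/r_{j-1}=\chi:=e^{2/(N^2\varepsilon)}\ge1$. Consequently
$$
w_j\Big(\frac\alpha{E_j}+\frac\beta{E_{j-1}}\Big)
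=\frac{\alpha}{\alpha+\beta r_j}+\frac{\beta r_{j-1}}{\alpha+\beta r_{j-1}}
\ge\frac{\alpha+\beta r_{j-1}}{\alpha+\beta r_j}\ge\frac1\chi .
$$
Inserting this in (11) gives
$$
e^{-g_j^+/\varepsilon}\ge B+\frac{\theta}{\chi w_j}\ge\frac{B+\theta}{\chi w_j},
$$
that is, $g^+_j\le s^++p_j+2/N^2$.

*Lower bound.* Take instead $w:=e^{-p/\varepsilon}$ and $\chi:=e^{-2/(N^2\varepsilon)}$. Now $v\ge w$, $w\le1$, $E_i\le\alpha+\beta$ and $r_j/r_{j-1}=\chi\le1$. Every inequality in the preceding paragraph reverses, so $g_j^+\ge s^+-p_j-2/N^2$.

*Endpoints.* For $j=\pm N$ we have $|g_j^+-s^+|\le\|g^+\|+|g_0^+-s^+|\le1+b+2/N^2$, as required. ∎

**Lemma A.4.** *If (9) holds with $b=2^{-10}$ for all $|j|\le N/32$, then $g$ is inaccurate.*

*Proof.* The matrix $c_{ij}-\zeta(i-j+1)$ is nonnegative, vanishes on the diagonal, and is at least $1/2$ for $j<i$. Every feasible $\hat\pi$ has $\sum_{ij}\hat\pi_{ij}(i-j)=0$. So the diagonal plan is optimal, $\mathrm{OT}=\zeta$, and
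$$
\langle c,\hat\pi\rangle-\mathrm{OT}\ge\frac12\sum_{j<l}\hat\pi_{lj}\ge\frac12\Big(\frac1n-\hat\pi_{ii}\Big)\qquad\text{for each }i. \tag{12}
$$
For the second inequality, note that the mass sent from rows $\le i$ to columns $>i$ equals the mass sent from rows $>i$ to columns $\le i$.

Let $M:=N/64$ and $t_i:=\zeta-g_i+g_{i+1}$. For each $a\in\{-2,-1,0,1\}$, (9) gives
$$
\sum_{i=aM}^{(a+1)M-1}t_i\ \ge\ M\zeta-2b-\frac{5M^2}{N^2}\ \ge\ \frac1{258}-\frac{13}{4096}\ >\ \frac1{1600}. \tag{13}
$$
Therefore
$$
\mathrm{OT}-D(g)=\frac1n\sum_i\Big(c_{ii}-g_i-\min_j(c_{ij}-g_j)\Big)\ge\frac1n\sum_{i<N}\max(t_i,0)\ge\frac1{400n}.
$$
Since $\gamma=1/n$, Lemma A.1 now gives the claim about the marginal error.

By (13), each of the four blocks contains an index with $t_i>0$. Choose one from each block. At these indices $\pi=\pi[g,\varepsilon]$ has $\pi_{ii}\le\pi_{i,i+1}$, so $\pi_{ii}\le1/(2n)$. Rounding adds at most $\sum_id_id_i'/\|d\|_1\le1/n$ to the whole diagonal. One of the four indices thus has $\mathrm{Round}(\pi)_{ii}\le3/(4n)$, and (12) gives a cost error of at least $1/(8n)$. ∎

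The last lemma shows that only temperatures in a limited range make progress. Put $\omega(x):=\min(2/N^2,\ 2x\log n)$.

**Lemma A.5.** *If $g^0=0$ and $g^{j+1}=S_{\varepsilon_j}g^j$, then $g^k$ is $b$-flat with*
$$
b=\frac{15}n+\frac2{N^2}+2\sum_{j<k:\ \varepsilon_j<1}\omega(\varepsilon_j).
$$

*Proof.* First let $\varepsilon\ge1$. In (10), the numbers $1/(Kv)_i$ differ by a factor of at most $1/\lambda$, and each column of $K$ has at most two entries other than $\lambda$. For every $g$ we obtain
$$
\|S_\varepsilon g\|\le\varepsilon\log\Big(1+\frac{2(1-\lambda)}{\lambda^2n}\Big)\le\frac{2e^2}n\le\frac{15}n .
$$
So the iterate after the last step with $\varepsilon_j\ge1$, or $g^0$ if there is no such step, is $15/n$-flat. The next step adds at most $2/N^2$ by Lemma A.3.

Every later step $j$ has $\varepsilon_j<1$ and $\varepsilon_{j-1}<1$. Define the double $c$-transform
$$(S_0g)_l:=\min_i\big(c_{il}-\min_{l'}(c_{il'}-g_{l'})\big).$$
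It is idempotent and nonexpansive in $\ell_\infty$, and (10) gives $\|S_\varepsilon g-S_0g\|_\infty\le\varepsilon\log n$. Hence
$$
\begin{aligned}
\|g^{j+1}-g^j\|_\infty&\le\|g^{j+1}-S_0g^j\|_\infty+\|S_0g^j-S_0S_0g^{j-1}\|_\infty+\|S_0g^{j-1}-g^j\|_\infty\\
&\le(\varepsilon_j+2\varepsilon_{j-1})\log n .
\end{aligned}
$$
Together with Lemma A.3, this shows that step $j$ increases the flatness parameter by at most $\omega(\varepsilon_j)+\omega(\varepsilon_{j-1})$. Summing over $j$ proves the lemma. ∎

*Proof of Theorem 4.1.* (a) By Lemma A.3 and convexity, the hull consists of $2k/N^2$-flat vectors. For $k\le10^{-4}n^2$ we have $2k/N^2\le2^{-10}$, so Lemma A.4 applies.

For (b) and (c), choose $n_0$ so that $15/n+2/N^2\le2^{-11}$ and $n>800\log n$ whenever $n\ge n_0$. A geometric sequence $(x_j)$ with ratio $1-\eta$ has at most $1+3\eta^{-1}\log n$ terms in $[n^{-3},1)$, and its smaller terms sum to at most $n^{-3}/\eta$. Thus
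$$
\sum_{j:\ x_j<1}\omega(x_j)\le\frac{10\log n}{\eta N^2}. \tag{14}
$$

(b) Let $\Sigma$ be the set of powers of two in $[\sqrt\varepsilon,1]$, so that $|\Sigma|\ge\frac12\log_2(1/\varepsilon)$. After dividing the potentials by $\sigma$, a run on $\sigma c$ is a run on $c$ with temperatures $\varepsilon_j/\sigma$. For each fixed $j$, apply (14) with $\eta=1/2$ to the sequence $(\varepsilon_j/\sigma)_{\sigma\in\Sigma}$. Summing over $j$ and averaging over $\sigma$, we find $\sigma\in\Sigma$ with
$$
2\sum_{j<k:\ \varepsilon_j<\sigma}\omega(\varepsilon_j/\sigma)\le\frac{40\,k\log n}{|\Sigma|N^2}\le2^{-11},
$$
provided $c_1$ is small enough. By Lemmas A.5 and A.4, $g^k/\sigma$ is inaccurate. Since $\varepsilon/\sigma\le n^{-2}<1/(800\,n\log n)$, the marginal error exceeds $1/n$.

(c) For $C_1$ large enough, (14) and Lemma A.5 show that all iterates are $2^{-10}$-flat. Lemma A.4 applies.

(d) By (11), if $g$ is constant on $|j|\le r$ with $r\le N$, then $S_\varepsilon g$ and $q_{\pi[g,\varepsilon]}$ are constant on $|j|\le r-1$. By induction, every potential formed from $k$ iterations is constant on $|j|\le N-k$. For $k\le n/5$ this range contains $|j|\le N/32$, and Lemma A.4 applies. ∎

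## B Efficient minimization of the surrogate

We prove Proposition A.2. The inner loop is the accelerated proximal gradient scheme of [4, 21]. Box constraints were used to accelerate matrix scaling in [1]. The difficulty here is that the curvature in coordinate $j$ can be of order $q_j$, which may greatly exceed $\nu_j$. We show that $z_t$ does not move in such coordinates.

For $u\in\mathbb R^n$ let $Z_i(u):=\sum_j\bar\pi_{ij}e^{u_j}/\mu_i$ and
$$
\pi(u)_{ij}:=\frac{\bar\pi_{ij}e^{u_j}}{Z_i(u)},\qquad F(u):=\sum_i\mu_i\log Z_i(u)-\langle\nu,u\rangle,\qquad\Psi:=F+\psi .
$$
Then $\pi(u)=\pi[\bar g+\varepsilon_{\ell+1}u,\varepsilon_{\ell+1}]$. The function $F$ is convex, with gradient $q(u)-\nu$, where $q(u):=q_{\pi(u)}$. Let $u^*$ minimize $\Psi$ on $\mathcal B$, and set $\kappa:=4\tau=1/(4R)$. The update in Algorithm 2 is
$$
z_{t+1}=\operatorname*{argmin}_{z\in\mathcal B}\ \langle\nabla F(x_t),z\rangle+\psi(z)+\frac\kappa2\|z-z_t\|_\nu^2. \tag{15}
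$$

**Part I: Overloaded coordinates stay fixed.** All of $x_t,u_t,z_t$ lie in $\mathcal B$, and
$$x_t-x_{t-1}=(1-\tau)\tau(z_t-u_{t-1})+\tau(z_t-z_{t-1}).$$
Hence $\|x_t-x_{t-1}\|_\infty\le4\tau R=1/4$, and therefore $q_t\le\sqrt e\,q_{t-1}$.

If $q_{t,j}\ge2\nu_j$, the argument of the clipping is at most $-3R/(1+4/R)\le-R$, so $z_{t+1,j}=-R$. Now suppose $q_{t,j}\ge2\sqrt e\,\nu_j$. Then either $t=0$ or $q_{t-1,j}\ge2\nu_j$, and in both cases $z_{t,j}=-R=z_{t+1,j}$.

It follows that $h:=u_{t+1}-x_t=\tau(z_{t+1}-z_t)$ is supported where $q_t<2\sqrt e\,\nu$. Also $\|h\|_\infty\le1/8$. We use $\log y\le y-1$, and $e^y\le1+y+0.6y^2$ for $|y|\le1/8$. Since $1.2\sqrt e<2$, these give
$$
F(u_{t+1})-F(x_t)\le\langle q_t,e^h-1\rangle-\langle\nu,h\rangle\le\langle\nabla F(x_t),h\rangle+2\|h\|_\nu^2. \tag{16}
$$

**Part II: Linear decrease.** Let $\Lambda\le F$ be the tangent plane of $F$ at $x_t$, and let $\kappa':=\kappa+R^{-2}$. Note that $2\|h\|_\nu^2=\frac{\tau\kappa}2\|z_{t+1}-z_t\|_\nu^2$. By (16), convexity, and the $\kappa'$-strong convexity of the objective in (15),
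$$
\begin{aligned}
\Psi(u_{t+1})&\le(1-\tau)\Psi(u_t)+\tau\Big[\Lambda(z_{t+1})+\psi(z_{t+1})+\frac\kappa2\|z_{t+1}-z_t\|_\nu^2\Big]\\
&\le(1-\tau)\Psi(u_t)+\tau\Big[\Psi(u^*)+\frac\kappa2\|u^*-z_t\|_\nu^2-\frac{\kappa'}2\|u^*-z_{t+1}\|_\nu^2\Big].
\end{aligned}
$$
As $\tau\kappa'\le3/(64R^2)$, we have $\kappa\le(1-\tau)\kappa'$. So the quantity
$$\mathcal E_t:=\Psi(u_t)-\Psi(u^*)+\frac{\tau\kappa'}2\|z_t-u^*\|_\nu^2$$
satisfies $\mathcal E_{t+1}\le(1-\tau)\mathcal E_t$. Since $\Psi(u_0)=1/2$ and $\Psi\ge-2R$ on $\mathcal B$, we have $\mathcal E_0\le2R+1\le3R$. The choice of $T$ gives
$$
\Delta:=\Psi(u_T)-\Psi(u^*)\le\frac1{32R^2L^2}.
$$

**Part III: From the dual to the plan.** Write $u:=u_T$ and $q^*:=q(u^*)$. For every $\pi\in\Pi(\mu)$, the definition of $P$ and the inequality $\mathrm{KL}(\pi|\pi(u))\ge0$ give $G(\pi)\ge-\Psi(u)$. Hence
$$
G(\pi(u))-\min G\le G(\pi(u))+\Psi(u)=\Gamma(q(u)),
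$$
where $\Gamma(q):=P(q)+\langle q-\nu,u\rangle+\psi(u)$. The function $\Gamma$ is nonnegative and $2R$-Lipschitz in $\ell_1$.

First-order optimality of $u^*$ says that $u^*$ attains the maximum defining $P(q^*)$. Therefore
$$
\Delta=\big[F(u)-F(u^*)-\langle q^*-\nu,u-u^*\rangle\big]+\Gamma(q^*)=\mathrm{KL}(\pi(u^*)|\pi(u))+\Gamma(q^*).
$$
Both terms are nonnegative. So $\Gamma(q^*)\le\Delta$, and Pinsker's inequality gives $\|q(u)-q^*\|_1\le\sqrt{2\Delta}$. We conclude that
$$\Gamma(q(u))\le\Delta+2R\sqrt{2\Delta}\le1/L.$$
Since $\pi(u)=\pi^{\ell+1}$, this proves Proposition A.2. ∎

## C Proofs of technical lemmas

### C.1 Proof of Lemma 2.1

Expanding the logarithms gives
$$I(\pi)-\langle\pi,\iota(\pi')\rangle=\mathrm{KL}(\pi|\pi')-\mathrm{KL}(q_\pi|q_{\pi'}).$$
By the data processing inequality, this lies between $0$ and $\mathrm{KL}(\pi|\pi')$, which is (i).

Since $\mathrm{KL}(\pi|\mu\otimes\nu)=I(\pi)+\mathrm{KL}(q_\pi|\nu)$, the same expression equals $Q(\pi,\pi')-\mathcal J(\pi)$. This proves (ii).

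For (iii), by (1) both $\iota(\pi^k)_{ij}$ and $(1-\eta)\log\big(\pi^{k+1}_{ij}/(\mu_i\nu_j)\big)$ equal $(g_j^{k+1}-c_{ij})/\varepsilon_k$, up to terms depending only on $i$. So $Q(\pi,\pi^k)-(1-\eta)\mathrm{KL}(\pi|\pi^{k+1})$ is constant on $\Pi(\mu)$. Setting $\pi=\pi^{k+1}$ identifies the constant. ∎

### C.2 Proof of Lemma A.1

Let $q:=q_\pi$, and let $\phi$ be a vertex of the polytope of plans with marginals $(\mu,q)$. Its support lies in a spanning tree of the complete bipartite graph. For a tree edge $e$, let $A_e$ and $B_e$ be the rows and columns of the component that contains the row endpoint of $e$ once $e$ is deleted. Then $\phi_e=\mu(A_e)-q(B_e)$.

The unique real matrix $\hat\phi$ supported on the same tree with marginals $(\mu,\nu)$ has $\hat\phi_e=\mu(A_e)-\nu(B_e)$. Thus
$$|\hat\phi_e-\phi_e|\le\tfrac12\|q-\nu\|_1\le\gamma/2.$$
As $\phi_e\ge0$, the definition of $\gamma$ forces $\hat\phi_e=0$ or $\hat\phi_e\ge\gamma$. In both cases $0\le\hat\phi_e\le2\phi_e$. Writing $\pi$ as a convex combination of vertices now gives a feasible plan $\hat\pi\le2\pi$.

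Let $r_{ij}:=c_{ij}-g_j-\min_l(c_{il}-g_l)\ge0$. Every feasible $\hat\pi\le2\pi$ satisfies
$$\langle c,\hat\pi\rangle-D(g)=\langle r,\hat\pi\rangle\le2\langle r,\pi\rangle.$$
Moreover $\pi_{ij}=\mu_i\nu_je^{-r_{ij}/\varepsilon}/Z_i$ with $Z_i\ge\min_j\nu_j\ge\gamma$, because each row of $r$ contains a zero. Hence
$$
0\le\mathrm{KL}(\pi|\mu\otimes\nu)\le-\langle r,\pi\rangle/\varepsilon+\log(1/\gamma),
$$
which gives $\langle r,\pi\rangle\le\varepsilon\log(1/\gamma)$ and completes the proof. ∎
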